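\documentclass[11pt]{amsart}
\usepackage[text={450pt,680pt},centering]{geometry}
\usepackage{amssymb,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\e}{\varepsilon}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sB}{\mathsf{B}}
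\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[2]{\medskip\noindent\textit{Step~#1.} #2\par\nopagebreak\noindent\ignorespaces}

\begin{document}

\title[Planar neo-Hookean composites at large stretch]{Planar neo-Hookean composites at large stretch: A negative answer to a conjecture of Lef\`evre, Francfort, and Lopez-Pamies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lef\`evre, Francfort, and Lopez-Pamies conjectured that a planar isotropic composite of incompressible neo-Hookean materials is itself neo-Hookean. We disprove this conjecture. For every smooth, statistically isotropic shear modulus $\mu$ with finite range of dependence, we show that the effective energy at large stretch is $\frac12\sigma_*|F|^2-\E[\mu]+o(1)$, where $\sigma_*$ is the effective conductivity of $\mu$. Such a composite is therefore neo-Hookean only if it is homogeneous. The conjecture also fails for dilute random suspensions of identical discs, at every finite contrast and for liquid discs.
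\end{abstract}

\maketitle

\section{Introduction}

Consider a planar incompressible neo-Hookean solid whose shear modulus $\mu$ is a stationary random field. Its stored energy is
\[
W(x,F)=\frac{\mu(x)}2\big(|F|^2-2\big)\ \text{ if }\det F=1,\qquad W(x,F)=+\infty\ \text{ otherwise}.
\]
The effective energy is given by the multi-cell formula of Braides and M\"uller \cite{Br,Mu}: with $Q_N=(-N,N)^2$,
\begin{equation}\label{e.W}
W_*(F):=\inf_{N>0}\E\Big[\inf_{y\in Fx+H^1_0(Q_N)}\fint_{Q_N}W(x,\nabla y)\Big].
\end{equation}
See \cite{RS} for the relation of this formula to $\Gamma$-convergence under the incompressibility constraint. We call the composite \emph{neo-Hookean} if there is a constant $m$ such that $W_*(F)=\frac m2(|F|^2-2)$ whenever $\det F=1$.

\medskip

Homogenization rarely preserves the functional form of a nonlinear energy, but this model has appeared to be an exception. DeBotton \cite{dB} found isotropic sequential laminates whose response, computed with piecewise constant fields, is exactly neo-Hookean; see also \cite{dBHS,LI}. Lef\`evre, Francfort, and Lopez-Pamies \cite{LFL} derived a Reuss lower bound, which has the neo-Hookean form just as the Voigt upper bound does. They also computed the response of random suspensions of identical rigid or liquid discs. On this evidence they conjectured that \emph{every isotropic planar composite of incompressible neo-Hookean materials is neo-Hookean}. To our knowledge the conjecture has remained open.

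\medskip

We show that it is false. Let $\sigma_*$ be the effective coefficient of the scalar operator $\dv(\mu\nabla)$, and let $\mu_*$ be the effective shear modulus of linearized incompressible elasticity. Our main result is that, for smooth isotropic $\mu$ with finite range of dependence,
\begin{equation}\label{e.main}
W_*(F)=\frac{\sigma_*}2|F|^2-\E[\mu]+o(1)\qquad\text{as }|F|\to\infty,\ \det F=1.
\end{equation}
A neo-Hookean law would force $\sigma_*=\E[\mu]$, which holds only for constant $\mu$. Thus \emph{every} heterogeneous medium in this class is a counterexample. For sharp interfaces we prove that $2W_*(F)/(|F|^2-2)$ tends to $\mu_*$ at small strain and to $\sigma_*$ at large strain, and that these two numbers differ for suspensions of discs. Table~\ref{tab} lists the obstructions.

\begin{table}[ht]
\begin{tabular}{|l|c|}
\hline
Microstructure & Obstruction\\
\hline
Any smooth non-constant modulus & $\sigma_*<\E[\mu]$\\
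\hline
Dilute soft or liquid discs & $\mu_*<\sigma_*$\\
\hline
Dilute stiff discs & $\mu_*>\sigma_*$\\
\hline
\end{tabular}
\medskip
\caption{Why $W_*$ is not neo-Hookean, under the assumptions of Section~\ref{s.results}.}\label{tab}
\end{table}

The lower bound in \eqref{e.main} follows by dropping the constraint. The upper bound says that incompressibility costs only $o(1)$. For $F=\operatorname{diag}(\lambda,\lambda^{-1})$ one would like to take $y_1=\lambda U_1$, where $U_1$ is a harmonic coordinate of the medium. The constraint then determines $y_2$ by the area between neighboring level lines of $U_1$, which fluctuates by $\sqrt L$ over a length $L$. Correcting this fluctuation by moving the level lines costs an energy of order $\lambda^2/L+L/\lambda^2$, which is at least of order one. We make the constant in the first term arbitrarily small by moving the level lines with Bloch waves whose amplitudes are correlated with the medium. This is possible because points have zero capacity in the plane, as in the Mermin--Wagner theorem \cite{MW}. Bloch waves with stationary random amplitudes were used in elasticity in \cite{GR}.

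\medskip

Section~\ref{s.results} contains the assumptions and statements. Section~\ref{s.harm} establishes the properties of harmonic coordinates that we need. We prove \eqref{e.main} in Section~\ref{s.large} and treat sharp interfaces in Section~\ref{s.two}.

\tableofcontents

\section{Effective energy, conductivity, and the neo-Hookean law}\label{s.results}

\begin{assumption}\label{A}
The random field $\mu$ has the following properties:
\begin{itemize}
\item[(A1)] its law is invariant under translations and rotations of $\R^2$;
\item[(A2)] it has a finite range of dependence;
\item[(A3)] for some $\alpha>0$, almost surely $\alpha\le\mu\le\alpha^{-1}$ and $\mu$ is continuous almost everywhere.\qed
\end{itemize}
\end{assumption}

By subadditivity, the infimum over $N$ in \eqref{e.W} is also the limit as $N\to\infty$, and it does not depend on the orientation of the squares. Hence $W_*(RFR')=W_*(F)$ for all rotations $R,R'$: the composite is isotropic. We identify $\R^2$ with $\C$, write $\partial,\db$ for the Wirtinger derivatives, and set
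\begin{equation}\label{e.coeff}
\sigma_*:=\inf_\varphi\E\big[\mu|e_1+\nabla\varphi|^2\big],\qquad
\mu_*:=\inf_\varphi\E\big[\mu|1+i\db^2\varphi|^2\big].
\end{equation}
Here $\varphi$ ranges over real stationary fields that are bounded together with each of their derivatives. The field $i\db^2\varphi$ is the complex strain of the divergence-free displacement $i\db\varphi$.

We begin with smooth media.

\begin{assumption}\label{B}
Assumption~\ref{A} holds, $\mu$ is smooth, and each of its derivatives is bounded by a deterministic constant.\qed
\end{assumption}

Any field as in Assumption~\ref{A} satisfies Assumption~\ref{B} after radial mollification at an arbitrarily small scale. There is no restriction on the contrast or on the geometry.

\begin{theorem}\label{t.main}
Under Assumption~\ref{B}, the expansion \eqref{e.main} holds.\qed
\end{theorem}

If $\sigma_*=\E[\mu]$, then $\varphi=0$ is optimal in the first formula of \eqref{e.coeff}. This gives $\partial_1\mu=0$, and $\nabla\mu=0$ by isotropy. We obtain the following consequence.

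\begin{corollary}\label{c.never}
Under Assumption~\ref{B}, the composite is neo-Hookean if and only if $\mu$ is constant.\qed
\end{corollary}

Without smoothness we identify the leading terms at small and at large strain. The first limit below is an incompressible version of the commutation of homogenization and linearization \cite{MN}.

\begin{proposition}\label{p.limits}
Under Assumption~\ref{A}, and along matrices with $\det F=1$,
\[
\lim_{|F|^2\downarrow2}\frac{2W_*(F)}{|F|^2-2}=\mu_*,\qquad
\lim_{|F|\to\infty}\frac{2W_*(F)}{|F|^2-2}=\sigma_*.
\]
In particular, a neo-Hookean composite satisfies $\mu_*=\sigma_*$.\qed
\end{proposition}

We apply this criterion to identical discs.

\begin{assumption}\label{C}
Let $\{z_j\}$ be a non-empty stationary isotropic point process with finite range of dependence, such that $|z_j-z_l|\ge3$ for $j\ne l$. Retain each point independently with probability $\theta\in(0,1]$, and let $\chi$ be the indicator function of the unit discs centered at the retained points. The modulus is $\mu=1-\chi+\mu_1\chi$, with $\mu_1\in[0,\infty)$.\qed
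\end{assumption}

A Mat\'ern hard-core process is an example. The value $\mu_1=0$ describes liquid discs.

\begin{theorem}\label{t.discs}
Under Assumption~\ref{C}, the following statements hold.
\begin{itemize}
\item[(i)] There is $\theta_0>0$ such that the composite is not neo-Hookean for any $\theta<\theta_0$ and any $\mu_1\in[0,\infty)\setminus\{1\}$.
\item[(ii)] For every $\theta\in(0,1]$ with at most one exception, the values of $\mu_1>0$ for which the composite is neo-Hookean have no accumulation point in $(0,\infty)$.\qed
\end{itemize}
\end{theorem}

\begin{remark}
All our upper bounds use smooth area-preserving diffeomorphisms. The results therefore remain true if the deformations in \eqref{e.W} are required to be injective, Lipschitz, or smooth. We do not prove Corollary~\ref{c.never} for sharp interfaces, we do not treat rigid inclusions, and we obtain no rate in \eqref{e.main}. The neo-Hookean law may still be a good approximation at moderate strain.\qed
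\end{remark}

\section{Proofs: Harmonic coordinates}\label{s.harm}

Assumption~\ref{B} is in force in this section. For random variables $\xi$ and numbers $c$ depending on a large parameter $R$, we write $\xi\prec c$ if $\|\xi\|_{L^p}\le C_{p,\delta}R^\delta c$ for all $p<\infty$ and $\delta>0$. An event is \emph{overwhelming} if its complement has probability $O(R^{-n})$ for every $n$. If $\xi\prec c\le R^C$ and $u\prec R^C$, then splitting along the overwhelming event $\{|\xi|\le R^\delta c\}$ gives
\begin{equation}\label{e.prod}
\|\xi u\|_{L^2}\le R^\delta c\|u\|_{L^2}+O(R^{-n})\qquad\text{for all }\delta>0\text{ and all }n.
\end{equation}

\subsection{Invertibility and affine boundary values}

Let $U=(U_1,U_2)$ be the harmonic coordinates: $\dv(\mu\nabla U_i)=0$, $\nabla U$ is stationary with mean $\mathrm{Id}$, and $U(0)=0$. Then $\E[\mu|\nabla U_i|^2]=\sigma_*$, see \cite{JKO}. By \cite[Theorem~1]{AKM} (see also \cite{GO}), the root mean square oscillation of $U(x)-x$ on a ball of radius $r\ge2$ is $O(\sqrt{\log r})$ in every $L^p(\P)$, $p<\infty$. Summation over dyadic radii, interior estimates, and a union bound give
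\begin{equation}\label{e.K}
K_R:=2+\sup_{x\in Q_R}|U(x)-x|\prec1.
\end{equation}
By Schauder theory, all derivatives of $U$ have moments of every order.

Let $D_R$ be the smooth convex domain obtained from $Q_R$ by rounding the corners at unit scale, and let $d=\dist(\cdot,\partial D_R)$. Let $U^R$ solve $\dv(\mu\nabla U^R)=0$ in $D_R$, with $U^R(x)=x$ on $\partial D_R$. The maximum principle gives $|U^R-U|\le K_R$. By the De Giorgi--Nash and Schauder estimates, there is $s\in(0,1)$ such that
\begin{equation}\label{e.DG}
|\nabla^n(U^R-U)|\le C_nK_R\,d^{-s}\qquad\text{on }\{d\ge1\},\text{ for all }n\ge1.
\end{equation}

\begin{lemma}\label{l.det}
If $K_R\le R/100$, then $U^R$ is a diffeomorphism of $\overline{D_R}$, with $|\nabla^n(U^R-x)|\le C_nK_R$ for $n\ge0$ and $\det\nabla U^R\ge K_R^{-C}$.\qed
\end{lemma}

\begin{proof}
Put $K=2K_R$, so that $|U^R-x|\le K$. The upper bounds are Schauder estimates. Since $D_R$ is convex and $\mu$ is smooth, $U^R$ is a homeomorphism of $\overline{D_R}$ with positive Jacobian in $D_R$ \cite{BMN,AN}. It remains to make this quantitative. Every $x\in\overline{D_R}$ lies within $CK$ of a point $x_0$ with $d(x_0)\ge8K$.

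Let $x\in\partial D_R$ have outer normal $\nu$. The positive solution $\nu\cdot(x-U^R)$ vanishes at $x$ and is at least $7K$ at $x_0$. A Harnack chain of $O(\log K)$ balls and Hopf's lemma yield $\partial_\nu(\nu\cdot U^R)(x)\ge K^{-C}$. By the boundary condition, this number is $\det\nabla U^R(x)$. As $|\nabla\det\nabla U^R|\le CK^2$, a bound of the same form holds in a layer $\{d\le K^{-C'}\}$.

Now let $d(x)\ge K^{-C'}$. Fix a unit vector $e$, and set $u=e\cdot U^R$ and $w=u+i\tilde u$, where $\tilde u$ is the stream function of $\mu\nabla u$. The function $u$ has no critical point and takes each non-extremal value exactly twice on $\partial D_R$. Each of its level sets in $D_R$ is thus a single arc, along which $\tilde u$ is strictly monotone. Hence $w$ is injective, and it is quasiconformal with distortion controlled by $\alpha$.

By local quasisymmetry \cite[Chapter~3]{AIM}, the numbers $\diam w(B_r(z))$, with $r\le d(z)/4$, are comparable for intersecting balls of comparable radii. We have $\diam w(B_{2K}(x_0))\ge2K$. A chain of $O(\log K)$ balls therefore gives $\diam w(B_r(x))\ge K^{-C}$ for $r=\min\{1,d(x)\}/4$. Finally,
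\[
r|\nabla u(x)|\ge c\diam w(B_r(x)).
\]
Indeed, after rescaling $B_r(x)$ to $B_1$ and normalizing the image, these maps form a precompact family in $C^1(\overline{B_1})$. Every limit is an injective solution of a Beltrami equation with smooth coefficients, so its Jacobian does not vanish. Since $e$ was arbitrary, the lemma follows.
\end{proof}

Put $J=\det\nabla U$. If $\delta_0>0$ is small, $R$ is large, and $K_R\le R^{\delta_0}$, then \eqref{e.DG} and Lemma~\ref{l.det} give $J\ge1/R$ on $Q_{R/2}$. By \eqref{e.K}, $J$ is almost surely positive everywhere and $1/J(0)$ has moments of every order. Being proper, $U$ is a diffeomorphism of $\R^2$.

\begin{lemma}\label{l.glue}
If $\delta_0$ is small, $N$ is large, and $K_N\le N^{\delta_0}$, there is a diffeomorphism $\hat U$ of $\R^2$ that equals $U$ on $Q_{N-3\sqrt N}$, equals the identity outside $Q_N$, and satisfies
\[
|\nabla^n(\hat U-\mathrm{id})|+|\nabla^n(\hat U^{-1}-\mathrm{id})|\le K_N^{C_n}
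\]
for all $n\ge0$.\qed
\end{lemma}

\begin{proof}
Interpolate between $U$ on $Q_{N-3\sqrt N}$ and $U^N$ outside $Q_{N-2\sqrt N}$, using a cut-off function at scale $\sqrt N$. By \eqref{e.DG} this changes $\nabla U^N$ by $O(K_NN^{-s/2})$, which preserves the lower bound on the Jacobian.

Near $\partial D_N$ write $U^N=x+d\,v$, where $v$ and its derivatives are $O(K_N)$. Replace this map by $x+g(d)v$. Here $g$ vanishes near $0$, $g(t)=t$ for $t\ge h$, $0\le g'\le1+h$, and each derivative of $g$ is bounded by a power of $1/h$. On $\{d\le h\}$, the old and the new Jacobians are $1+v\cdot\nabla d$ and $1+g'(d)\,v\cdot\nabla d$, up to $O(K_N^2h)$. If $h$ is a sufficiently high power of $1/K_N$, the new one is at least $K_N^{-C}$. Extended by the identity, the resulting map is a proper local diffeomorphism, hence a diffeomorphism. The bounds follow from the chain rule.
\end{proof}

\subsection{Stationary fields in harmonic coordinates}

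We use the variable $X=U(x)$ and the fields
\[
\rho:=\frac1J\circ U^{-1},\qquad \tau:=\frac{\mu|\nabla U|^2}J\circ U^{-1},\qquad f:=\rho-1.
\]
For every open set $O$ and smooth function $h$,
\begin{equation}\label{e.tau}
\int_{U^{-1}(O)}\mu|\nabla(h\circ U)|^2\,dx\le\int_O\tau|\nabla h|^2\,dX.
\end{equation}
The ergodic theorem and \eqref{e.K} give $\E[J]=1$, so $\Pt:=J(0)\P$ is a probability measure. If $\xi$ is stationary under $\P$, then $\xi\circ U^{-1}$ is stationary under $\Pt$. Indeed, for every bounded stationary $\xi$ and every $\zeta\in C_c(\R^2)$,
\begin{align*}
\int\zeta(X)\Et\big[\xi(U^{-1}(X))\big]dX&=\int\E\big[J(0)J(x)\zeta(U(x))\xi(x)\big]dx\\
&=\int\E\big[J(-x)J(0)\zeta(-U(-x))\xi(0)\big]dx=\Et[\xi(0)]\int\zeta.
\end{align*}
Under $\Pt$, the pair $(\rho,\tau)$ is stationary and isotropic, and $\Et[f]=0$. The relation $\prec$ is the same for $\P$ and $\Pt$. In this section and the next, $\|\cdot\|_p$ is the norm of $L^p(\Pt)$.

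Let $S$ be the spectral measure of $f$. A Fourier multiplier with symbol $m$ maps $f$ to a field of squared norm $\int|m|^2dS$. The measure $S$ is radial and has moments of every order. Fix a radial mollifier $\vartheta\ge0$ in $C_c^\infty(B_1)$ with $\hat\vartheta\ge0$, and let $\vartheta_w=w^{-2}\vartheta(\cdot/w)$. By \eqref{e.K},
\[
\vartheta_w*f(0)=\int\big(\vartheta_w(U(x))-\vartheta_w(x)\big)dx\prec w^{-1}.
\]
Thus $S(B_r)\le Cr^{3/2}$, and
\begin{equation}\label{e.S}
\int(|k|+|k|^{-1})\,S(dk)<\infty.
\end{equation}
We shall use isotropy through the elementary identity
\begin{equation}\label{e.circle}
\fint_{|k|=\kappa}\frac1{1+L^2k_2^2}=\frac1{\sqrt{1+L^2\kappa^2}}\le\frac1{L\kappa}.
\end{equation}

Fix an even $\psi\ge0$ in $C_c^\infty(-1,1)$ with integral one. Let $\sV_L$ be convolution in $X_2$ with $\psi_L=L^{-1}\psi(\cdot/L)$. Then $1-\sV_L=\partial_2\sT_L$, where $\sT_L$ is convolution in $X_2$ with a kernel bounded by one and supported in $[-L,L]$. We call a field \emph{admissible} if it is a polynomial, with complex coefficients, in $\rho$, $\tau$, their derivatives, and fields $\zeta*\rho$ with $\zeta\in C_c^\infty(\R^2)$. In the next lemma it is essential that $\gamma$ does not depend on $p$.

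\begin{lemma}\label{l.lines}
There is $\gamma\in(0,1)$ such that $\|\sV_Lg-\Et[g]\|_p\le C_{g,p}L^{-\gamma}$ for every admissible $g$, every $p<\infty$, and every $L\ge1$.\qed
\end{lemma}

\begin{proof}
We may assume $\Et[g]=0$. The argument has three steps.

\step1{Locality.}
Let $1\le M\le R^{s/2}$. Define $g^R$ in the same way as $g$, with $U^R-U^R(0)$ in place of $U$. Set it to zero where it is undefined or exceeds $R$ in modulus. It depends only on $\mu|_{D_R}$. By \eqref{e.K}, \eqref{e.DG}, and Lemma~\ref{l.det},
\begin{equation}\label{e.local}
\sup_{B_{3M}}|g-g^R|\prec MR^{-s}.
\end{equation}
The same approximation applies to $J(0)$. By (A2), the centered $\P$-stationary field $G=(g\circ U)J$ thus has covariance $O(|x|^{-s/2})$. The variable $\vartheta_w*g(0)=\int\vartheta_w(U(x))G(x)dx$ differs from $\int\vartheta_wG$ by a term $\prec w^{-1}$. Changing the measure by means of \eqref{e.prod}, we get $\|\vartheta_w*g\|_2\le Cw^{-s/5}$.

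\step2{The case $p=2$.}
Rotating the realization of $\mu$ turns $g(0)$ into a smooth function of the angle with values in $L^2(\Pt)$. Its Fourier series writes $g(0)$ as an absolutely convergent sum of eigenvectors of the rotation group. Each of them generates a stationary field with a radial spectral measure. By \eqref{e.circle}, the frequencies $|k|>1/w$ therefore contribute at most $C(w/M)^{1/2}$ to $\|\sV_Mg\|_2$. By Step~1 the other frequencies contribute at most $Cw^{-s/5}$. With $w=\sqrt M$ and $c=s/10$, we obtain
\begin{equation}\label{e.L2}
\|\sV_Mg\|_2+\|\sV_M\partial_1g\|_2\le CM^{-c}.
\end{equation}

\step3{Higher moments.}
Take $R=\sqrt L$ and $M=R^{s/2}$, and consider the $\P$-stationary field
\[
Z(x):=\min\Big\{1,\sup_{|t|\le M^c}\big|\sV_Mg(U(x)+te_1)\big|\Big\}.
\]
The one-dimensional Sobolev inequality and \eqref{e.L2} give $\|Z(0)\|_2^2\le CM^{-c}$, whence $\E[Z]\le CM^{-c/2}$. By \eqref{e.local}, $Z$ differs by a term $\prec M^{-1}$ from a stationary $[0,1]$-valued field with range of dependence $O(R)$. Hoeffding's inequality then yields
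\[
\int\psi_L(t)Z(te_2)\,dt\prec M^{-c/2}+(R/L)^{1/2}.
\]
Let $H=1+\sup_{Q_{3L}}|g|\prec1$. On the overwhelming event $\{K_L\le M^c\}$ we have $|U(te_2)-te_2|\le M^c$ for $|t|\le L$. Since $|\partial_2\sV_Mg|\le CH/M$ on $Q_{2L}$, it follows that
\[
|\sV_Mg(te_2)|\le CH\big(Z(te_2)+M^{c-1}\big).
\]
Moreover $|\sV_Lg-\sV_L\sV_Mg|(0)\le CHM/L$. Hence $\sV_Lg\prec M^{-c/2}=L^{-s^2/80}$, and we may take $\gamma=s^2/100$.
\end{proof}

Applying $1=\sV_\Lambda+\partial_2\sT_\Lambda$, we can split every admissible field at any scale $\Lambda\ge1$:
\begin{equation}\label{e.split}
g-\Et[g]=g'+\partial_2g'',\qquad\|\nabla^ng'\|_p\le C_{g,n,p}\Lambda^{-\gamma},\quad\|\nabla^ng''\|_p\le C_{g,n,p}\Lambda.
\end{equation}
Let $u,v$ be stationary fields that are $\prec\Lambda^C$ together with their first derivatives. Integration by parts and \eqref{e.prod} give, for all $\delta>0$ and all $n$,
\begin{multline}\label{e.decor}
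\big|\Et[gu\bar v]-\Et[g]\Et[u\bar v]\big|\le\Lambda^{\delta-\gamma}\|u\|_2\|v\|_2\\
+\Lambda^{1+\delta}\big(\|\partial_2u\|_2\|v\|_2+\|u\|_2\|\partial_2v\|_2\big)+O(\Lambda^{-n}).
\end{multline}

\subsection{Bloch waves of small energy}

The next lemma provides displacements $e^{i\kappa X_1}\phi(X)$ that carry a prescribed amount of mass across vertical lines at an arbitrarily small cost.

\begin{lemma}\label{l.Bloch}
For $S$-almost every $k$,
\[
\inf\Big\{\Et\big[\tau\big|\nabla\phi+i|k|\phi\,e_1\big|^2\big]:\ \phi\text{ admissible},\ \Et[\rho\phi]=1\Big\}=0.
\]
\qed
\end{lemma}

\begin{proof}
By differentiation of measures, $\limsup_{r\downarrow0}r^{-2}S(B_r(k))>0$ for $S$-almost every $k$. As $S$ is radial, the same holds at $k_0=-|k|e_1$. Along a sequence $w\to\infty$ we thus have
\[
c_w:=\int\hat\vartheta\big(w(\xi-k_0)\big)S(d\xi)\ge cw^{-2}.
\]
Let $\phi_w$ be the image of $f$ under the multiplier $c_w^{-1}\hat\vartheta(w(\xi-k_0))$. It is admissible, and $\Et[\rho\phi_w]=\Et[f\phi_w]=1$. Put $G_w=(\nabla-ik_0)\phi_w$. Since $\hat\vartheta$ is non-negative and rapidly decreasing,
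\[
\|G_w\|_2^2\le Cw^{-2}c_w^{-1}\le C,\qquad\|\partial_2G_w\|_2\le Cw^{-1},\qquad\|G_w\|_p+\|\nabla G_w\|_p\le C_pw.
\]
By \eqref{e.decor} with $g=\tau$ and $\Lambda=\sqrt w$, the sequence $G_w(0)$ is bounded in $L^2(\tau(0)\Pt)$.

The spectral measure of $G_w$ has no atom at $k_0$, and its mass outside any neighborhood of $k_0$ tends to zero. Hence $G_w(0)$ converges weakly to zero in $L^2(\Pt)$. Testing with bounded variables, we see that it also does so in $L^2(\tau(0)\Pt)$. By Mazur's lemma, suitable finite convex combinations converge strongly to zero in that space. The same combinations of the $\phi_w$ satisfy the constraint.
\end{proof}

\section{Proofs: Expansion at large stretch}\label{s.large}

\subsection{The lower bound and a rearrangement formula}

If we drop the constraint in \eqref{e.W}, the two components of $y$ solve independent conductivity problems. Their energies per unit area converge \cite{JKO}. Under Assumption~\ref{A} we therefore have
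\begin{equation}\label{e.lower}
W_*(F)\ge\frac{\sigma_*}2|F|^2-\E[\mu].
\end{equation}
For the upper bound we impose the constraint by monotone rearrangements along lines, as in \cite{Kn}.

\begin{lemma}\label{l.rearr}
Let $\varrho,\varrho'$ be smooth positive functions, equal to one outside a compact set, with $\varrho-\varrho'=\partial_iq$ for some $q\in C_c^\infty(\R^2)$. Define $t(X)$ by $\int_0^{t(X)}\varrho'(X+ze_i)dz=q(X)$. Then $\Phi=\mathrm{id}+te_i$ is a diffeomorphism with $(\varrho'\circ\Phi)\det\nabla\Phi=\varrho$, and
\begin{equation}\label{e.rearr}
(\varrho'\circ\Phi)\nabla t=\nabla q-\int_0^t\nabla\varrho'(\cdot+ze_i)\,dz.
\end{equation}
\qed
\end{lemma}

\begin{proof}
Differentiating the definition of $t$ gives \eqref{e.rearr}. Its $i$-th component reads $(\varrho'\circ\Phi)(1+\partial_it)=\varrho>0$, and $t$ has compact support.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

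By isotropy we may take $F=\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda\to\infty$. Fix $\e\in(0,1)$ and set
\[
L=\sqrt\e\,\lambda^2,\qquad\ell=L^{\gamma/20},\qquad\Lambda=L^{1/4},\qquad N=L^{20}.
\]
Note that $\Lambda^{-\gamma}=\ell^{-5}\ge\Lambda/L$. The letter $C_0$ denotes constants independent of $\e$. The constants in $\lesssim$ and $\prec$, and the terms $o(\cdot)$, may depend on $\e$. We proceed in five steps. The first two concern stationary fields, and the other three turn them into a deformation.

\step1{Choice of the Bloch waves.}
There are finitely many admissible $\phi_j$ with $\Et[\rho\phi_j]=1$, and functions $\Theta_j\in C_c^\infty((0,\infty),[0,1])$ with disjoint supports, such that
\begin{gather}
\Et\big[\tau|\nabla\phi_j+i\kappa\phi_je_1|^2\big]\le\e^2\kappa^2\quad\text{for }\kappa\in\supp\Theta_j,\label{e.phi}\\
\int\frac{1-\Theta(|k|)}{|k|}\,S(dk)\le\e,\qquad\text{where }\Theta:=\sum_j\Theta_j.\label{e.Theta}
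\end{gather}
Indeed, by Lemma~\ref{l.Bloch} and continuity in $\kappa$, for $S$-almost every $k$ a single amplitude satisfies \eqref{e.phi} on an open interval around $|k|$. By \eqref{e.S}, finitely many disjoint compact subintervals of such intervals carry all but $\e$ of the radial distribution of $|k|^{-1}S$.

Let $r_j$ be the image of $f$ under the multiplier $\Theta_j(k_1)\hat\psi(\e Lk_2)/(ik_1)$, and put
\[
a:=2\Re\sum_j\phi_jr_j.
\]
The field $r_j$ is a convolution in $X_1$ of $\sV_{\e L}f$ with a fixed Schwartz function. By Lemma~\ref{l.lines}, \eqref{e.S}, and \eqref{e.circle}, for all $n\ge0$,
\begin{equation}\label{e.r}
\nabla^na\prec\ell^{-5},\qquad\|\nabla^nr_j\|_2\lesssim L^{-1/2},\qquad\|\partial_2\nabla^nr_j\|_2\lesssim L^{-3/2}.
\end{equation}
In particular, \eqref{e.prod} gives $\|a\|_2+\|\nabla a\|_2\lesssim L^{\delta-1/2}$ for every $\delta>0$.

Expand $\Et[\tau|\nabla\sum_j\phi_jr_j|^2]$. The terms containing some $\partial_2r_j$ are $o(1/L)$. The others have the form $\Et[gu\bar v]$, with $g$ admissible and $u,v$ among the $r_j$ and $\partial_1r_j$. By \eqref{e.decor}, replacing $g$ by its mean causes an error $o(1/L)$. Terms with different indices then vanish, because the supports of the $\Theta_j$ are disjoint. Hence, by \eqref{e.phi}, \eqref{e.circle}, and \eqref{e.S},
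\begin{equation}\label{e.cost}
\begin{aligned}
\Et[\tau|\nabla a|^2]&\le4\sum_j\int\Et\big[\tau|\nabla\phi_j+ik_1\phi_je_1|^2\big]\frac{\Theta_j(k_1)^2}{k_1^2}\hat\psi(\e Lk_2)^2S(dk)+o(1/L)\\
&\le\frac{C_0\e+o(1)}L.
\end{aligned}
\end{equation}

\step2{The corrected density.}
Let $f_1:=f-\partial_1(\rho a)$. Let $\sH$ be convolution in $X_1$ with $\psi_\ell$, and define
\[
\sM:=\sV_L(1-\sH)+\sV_{\ell L}\sH,\qquad\sT:=\sT_L(1-\sH)+\sT_{\ell L}\sH,
\]
so that $1-\sM=\partial_2\sT$. The kernels of $\partial_2^n\sM$, $\sT$, and $\partial_2\sT$ have total variation of order $L^{-n}$, $\ell L$, and $1$, respectively. We claim that
\begin{equation}\label{e.lin}
\|\sM f_1\|_2^2\le\frac{C_0\e+o(1)}L,\qquad\|\partial_1\sT f_1\|_2^2\le(C_0+o(1))L,\qquad\|\sT f_1\|_2^2\lesssim\ell L.
\end{equation}
Write $f_1=f_0-\partial_1b$, where $f_0$ is the image of $f$ under the multiplier $1-\Theta(|k_1|)\hat\psi(\e Lk_2)$, and $b=2\Re\sum_j(\rho\phi_j-1)r_j$.

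This multiplier is at most $1-\Theta(|k_1|)+\e L|k_2|$ in modulus, and the symbol of $\sM$ is at most $C_0(1+L|k_2|)^{-2}$. Therefore
\[
L\|\sM f_0\|_2^2\le C_0\int\frac{L\big(1-\Theta(|k_1|)+\e^2\big)}{1+L^2k_2^2}S(dk)\ \longrightarrow\ C_0\int\frac{1-\Theta(|k|)+\e^2}{|k|}S(dk).
\]
The convergence holds on each circle and is dominated by \eqref{e.circle}. By \eqref{e.Theta} the limit is at most $C_0\e$. Next, the symbols of $\sT_L$ and $\partial_1\sH$ are at most $C_0L/(1+L|k_2|)$ and $C_0/\ell$. So \eqref{e.circle} and \eqref{e.S} give $\|\partial_1\sT f_0\|_2^2\le C_0L$ and $\|\sT f_0\|_2^2\le C_0\ell L$.

To treat $b$, split $\rho\phi_j-1=g_j'+\partial_2g_j''$ as in \eqref{e.split}. Then $b=b'+\partial_2b''$ with
\[
b'=2\Re\sum_j(g_j'r_j-g_j''\partial_2r_j),\qquad b''=2\Re\sum_jg_j''r_j.
\]
By \eqref{e.prod} and \eqref{e.r}, $\|\partial_1b'\|_2\lesssim\ell^{-4}L^{-1/2}$ and $\|\partial_1b''\|_2\lesssim1$, and the same bounds hold with $\partial_1^2$. Thus $\|\sM\partial_1b\|_2=o(L^{-1/2})$ and $\|\sT\partial_1b\|_2+\|\sT\partial_1^2b\|_2=o(L^{1/2})$. This proves \eqref{e.lin}.

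We also record that $f':=\sV_\Lambda f-\partial_1(\rho a)$ and $f'':=\sT_\Lambda f$ satisfy
\begin{equation}\label{e.f1}
f_1=f'+\partial_2f'',\qquad\nabla^nf'\prec\ell^{-5},\qquad\nabla^nf''\prec\Lambda.
\end{equation}

\step3{An area-preserving map.}
Let $\mathcal G$ be the event that $K_{2N}\le L^\delta$ and that the fields
\[
\rho,\quad\rho^{-1},\quad\tau,\quad\ell^5a,\quad\ell^5f',\quad\Lambda^{-1}f'',\quad\ell^5(\sV_\Lambda\tau-\Et[\tau])
\]
are bounded by $L^\delta$ in $C^4(Q_{2N})$. It is overwhelming, by Sobolev's inequality and a union bound. We now work on $\mathcal G$. We write $A\preceq B$, or $A=\mathcal O(B)$, if $|A|\lesssim L^{C\delta}B$ with $C$ independent of $\delta$. We fix $\delta$ so small that each of the finitely many factors $L^{C\delta}$ below is $o(\ell^{1/2})$.

Take $\hat U$ from Lemma~\ref{l.glue} and write $\hat U^{-1}=\mathrm{id}+v$. The determinant is a null Lagrangian:
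\[
\rho_0:=\det\nabla\hat U^{-1}=1+\partial_1(v_1+v_1\partial_2v_2)+\partial_2(v_2-v_1\partial_1v_2).
\]
Let $\zeta\in C_c^\infty(Q_N)$ equal one on $Q_{N-1}$ and have derivatives of order one. Put $q_1:=\zeta\rho_0a$. Then
\[
\rho_1:=\rho_0-\partial_1q_1=1+\dv P,
\]
where $P$ vanishes outside $Q_N$ and $\|P\|_{C^3}\preceq1$. Since $\partial_1q_1\preceq\ell^{-5}$, we have $\rho_1>0$ and $1/\rho_1\preceq1$. Define
\[
q_2:=\sT(\rho_1-1)+\sM P_2,\qquad q_3:=\sM P_1,\qquad\rho_2:=1+\partial_1q_3.
\]
From $\rho_2=\sM\rho_1-\partial_2\sM P_2$ we get $\rho_1-\rho_2=\partial_2q_2$. We also get
\[
\rho_2=\sV_L\rho_1+(\sV_{\ell L}-\sV_L)\sH\dv P-\partial_2\sM P_2=\sV_L\rho_1+\mathcal O(\ell^{-1}),
\]
so that $\rho_2>0$ and $1/\rho_2\preceq1$.

Apply Lemma~\ref{l.rearr} to the pairs $(\rho_0,\rho_1)$, $(\rho_1,\rho_2)$, and $(\rho_2,1)$, with $q=q_1,q_2,q_3$. This gives
\[
\Phi_1=\mathrm{id}+t_1e_1,\qquad\Phi_2=\mathrm{id}+t_2e_2,\qquad\Phi_3=\mathrm{id}+q_3e_1.
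\]
The map $\Psi:=\Phi_3\circ\Phi_2\circ\Phi_1$ has Jacobian $\rho_0$. Hence $Y:=\Psi\circ\hat U$ is an area-preserving diffeomorphism, and $Y-\mathrm{id}$ has compact support in $Q':=Q_{N+\sqrt N}$. By \eqref{e.rearr}, the displacements and the gradients of all these maps are $\mathcal O(\ell L)$. They are thus at most $L^2$, which is much smaller than $\sqrt N$. Finally,
\begin{equation}\label{e.Psi}
\Psi_1-X_1=t_1+(q_3\circ\Phi_2)\circ\Phi_1,\qquad\Psi_2-X_2=t_2\circ\Phi_1.
\end{equation}

\step4{Gradient bounds away from the boundary.}
We work in $O^+:=Q_{N-4\sqrt N}$. Within distance $\frac12\sqrt N$ of this set we have $\rho_0=\rho$, $q_1=\rho a$, and $\rho_1=1+f_1$. By \eqref{e.f1}, $\partial_1P_1=f'+\partial_2(f''-P_2)$ there. Since $\rho_2-1=\sM\partial_1P_1$, we find
\begin{equation}\label{e.rho2}
|\rho_2-1|+|\partial_1\rho_2|+L|\partial_2\rho_2|\preceq\ell^{-5}.
\end{equation}
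Write $1-\sH=\partial_1\sH'$, where the kernel of $\sH'$ has total variation of order $\ell$. Then
\begin{equation}\label{e.q3}
\partial_2q_3=\partial_2\sV_{\ell L}\sH P_1+\partial_2\sV_L\sH'\big(f'+\partial_2(f''-P_2)\big)\preceq(\ell L)^{-1}.
\end{equation}

We have $t_1\preceq|a|$. On the segment from $X$ to $\Phi_1(X)$, the pair $(\rho_1,\nabla\rho_1)$ differs from $(\rho,\nabla\rho)(X)$ by $\mathcal O(\ell^{-5})$. Hence $t_1-a\preceq\ell^{-5}|a|$. In \eqref{e.rearr} the terms $a\nabla\rho$ and $t_1\nabla\rho$ cancel to leading order, which leaves
\begin{equation}\label{e.g1}
\nabla t_1=\nabla a+\mathcal O\big(\ell^{-5}(|a|+|\nabla a|)\big).
\end{equation}
Next, $|t_2|\le2|q_2|$ and $\partial_2q_2\preceq1$, while $q_2-\sT f_1=\sM P_2$ is $\mathcal O(1)$ in $C^1$. By \eqref{e.rearr} and \eqref{e.rho2},
\begin{equation}\label{e.g2}
|\nabla t_2|\le2|\partial_1\sT f_1|+\mathcal O\big(1+\ell^{-5}|\sT f_1|\big).
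\end{equation}
Lastly,
\[
\nabla(q_3\circ\Phi_2)=(\rho_2\circ\Phi_2-1)e_1+\big((\partial_2q_3)\circ\Phi_2\big)(e_2+\nabla t_2).
\]
Here $\rho_2-1=\sM f_1+\mathcal O(1/L)$, and $\rho_2\circ\Phi_2-\rho_2\preceq\ell^{-5}|q_2|/L$ by \eqref{e.rho2}. Together with \eqref{e.q3} and \eqref{e.g2}, this gives
\begin{equation}\label{e.g3}
|\nabla(q_3\circ\Phi_2)|\le|\sM f_1|+L^{-1}\mathcal O\big(1+\ell^{-1}|\partial_1\sT f_1|+\ell^{-5}|\sT f_1|\big).
\end{equation}

\step5{The energy.}
Let $O:=Q_{N-5\sqrt N}$. In the error terms of \eqref{e.g1}--\eqref{e.g3} we simply use $\tau\preceq1$. For the main terms $h=\sM f_1$ and $h=\partial_1\sT f_1$ we need to average the weight. We have $\Phi_1-\mathrm{id}\preceq\ell^{-5}$ in $C^1$, $\sV_\Lambda\tau\le C_0$, and $h^2\le2\sV_\Lambda(h^2)+2\Lambda^2\sup_{O^+}|\partial_2h|^2$ on $\Phi_1(O)$. Therefore
\[
\int_O\tau|h\circ\Phi_1|^2\le2\int_{\Phi_1(O)}(\tau+1)h^2\le C_0\int_{O^+}h^2+C_0N^2\Lambda^2\sup_{O^+}|\partial_2h|^2.
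\]
The last term is $\mathcal O(N^2L^{-3/2})$ for $h=\sM f_1$, and $\mathcal O(N^2L^{1/2})$ for $h=\partial_1\sT f_1$.

On $\mathcal G$ we have $O^+\subset U(Q_N)$. For every non-negative $\Pt$-stationary field $g=\xi\circ U^{-1}$, a change of variables thus gives $\E[1_{\mathcal G}\int_{O^+}g]\le|Q_N|\,\Et[g]$. We insert \eqref{e.g1}--\eqref{e.g3} into \eqref{e.Psi} and use \eqref{e.cost} and \eqref{e.lin}. The result is
\begin{equation}\label{e.final}
\begin{aligned}
\frac1{|Q'|}\E\Big[1_{\mathcal G}\int_O\tau|\nabla(\Psi_1-X_1)|^2\Big]&\le\frac{C_0\e+o(1)}L,\\
\frac1{|Q'|}\E\Big[1_{\mathcal G}\int_O\tau|\nabla(\Psi_2-X_2)|^2\Big]&\le(C_0+o(1))L.
\end{aligned}
\end{equation}

Now write $Y_i=U_i+u_i+(\hat U_i-U_i)$, where $u_i=(\Psi_i-X_i)\circ\hat U\in C_c^\infty(Q')$. The equation for $U_i$ gives $\int\mu\nabla U_i\cdot\nabla u_i=0$. On $U^{-1}(O)$ we have $\hat U=U$. The rest of $Q'$ has relative measure $\lesssim L^{-10}$, and all gradients are $\lesssim L^2$ there. By \eqref{e.tau},
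\[
\fint_{Q'}\mu|\nabla Y_i|^2\le\fint_{Q'}\mu|\nabla U_i|^2+\frac1{|Q'|}\int_O\tau|\nabla(\Psi_i-X_i)|^2+CL^{-6}.
\]
We test \eqref{e.W} on $Q'$ with $y=(\lambda Y_1,\lambda^{-1}Y_2)$ on $\mathcal G$, and with $y=Fx$ otherwise. Since $\mathcal G$ is overwhelming, \eqref{e.final} yields
\[
2W_*(F)+2\E[\mu]\le\sigma_*|F|^2+C_0\Big(\frac{\e\lambda^2}L+\frac L{\lambda^2}\Big)+o(1)=\sigma_*|F|^2+2C_0\sqrt\e+o(1).
\]
As $\e$ is arbitrary, this and \eqref{e.lower} prove the theorem.\qed

\section{Proofs: Composites with sharp interfaces}\label{s.two}

In this section, stationary complex fields carry the real scalar product $\langle u,v\rangle=\Re\E[\bar uv]$, with norm $\|\cdot\|$. Let $\sB=\partial\,\db^{-1}$ be the Beurling transform, set to zero on constants. By ergodicity it is unitary on centered fields. Let $\mathcal E_1$ and $\mathcal E_2$ be the closures of $\{\db\varphi\}$ and $\{i\db^2\varphi\}$, with $\varphi$ as in \eqref{e.coeff}.

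\subsection{Proof of Proposition~\ref{p.limits}}

We treat large strains first, and then prove two inequalities at small strain.

\step1{Large strain.}
The lower bound is \eqref{e.lower}. The fields $\mu_h:=\vartheta_h*\operatorname{ess\,sup}_{B_h(\cdot)}\mu$ satisfy Assumption~\ref{B}, dominate $\mu$, and converge to $\mu$ almost everywhere as $h\downarrow0$. By \eqref{e.coeff}, their conductivities converge to $\sigma_*$. Since $W_*$ is monotone in $\mu$, Theorem~\ref{t.main} gives the upper bound.

\step2{Small strain, upper bound.}
The constraint reads $|\partial y|^2-|\db y|^2=1$, and under it $W=2\mu|\db y|^2$. Let $F_tz=\sqrt{1+t^2}\,z+t\bar z$. We must show that $W_*(F_t)=2\mu_*t^2+o(t^2)$.

Take $\varphi$ as in \eqref{e.coeff} and a cut-off function $\zeta\in C_c^\infty(Q_N)$ at unit scale. Let $\Phi_t$ be the flow of the divergence-free field $i\db(\zeta\varphi)$. Then $y=F_t\circ\Phi_t$ satisfies the constraint, and $\db y=t(1+i\db^2(\zeta\varphi))+O(t^2)$ uniformly. Let $t\to0$, then $N\to\infty$, and optimize in $\varphi$.

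\step3{Small strain, lower bound.}
Let $e\in1+\mathcal E_2$ be the minimizer for $\mu_*$, and put $j=\mu e$ and $q=\sB j$. Then $\E[\Re j]=\E[\mu|e|^2]=\mu_*$. Since $j\perp\mathcal E_2$, the field $q$ is orthogonal to all $i\partial\db\varphi$, so it is real. Moreover $\db q=\partial j$. Hence
\[
\int\Re(\bar j\,\db w)=\int q\Re\partial w\qquad\text{for all }w\in H^1_0(Q_N).
\]
Let $y=F_tz+w$ have at most the energy of the affine map. Then $\fint|\db y|^2\le Ct^2$. Since $\int\det\nabla w=0$, we also have $\fint|\partial w|^2=\fint|\db w|^2\le Ct^2$. The constraint, written as
\[
2\sqrt{1+t^2}\,\Re\partial w=|\db y|^2-t^2-|\partial w|^2,
\]
now gives $\fint|\Re\partial w|\le Ct^2$. Consequently
\[
\Big|\fint q\Re\partial w\Big|\le Ct^{3/2}+Ct\Big(\fint q^21_{\{|q|>t^{-1/2}\}}\Big)^{1/2}.
\]
The expectation of the right-hand side is $o(t)$, uniformly in $N$. By convexity,
\[
\fint\mu|\db y|^2\ge2t^2\fint\Re j+2t\fint q\Re\partial w-t^2\fint\mu|e|^2.
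\]
Taking the infimum over $w$ and then the expectation, we obtain $W_*(F_t)\ge2\mu_*t^2-o(t^2)$.\qed

\subsection{Proof of Theorem~\ref{t.discs}}

Put $c_1=\sigma_*$, $c_2=\mu_*$, and $\beta=(1-\mu_1)/(1+\mu_1)$. We assume $\mu_1>0$ until the last step. We use a resolvent expansion of a classical type, whose third-order terms correspond to Milton's geometric parameters for conductivity and for shear \cite{Mi}. The point is to compare the two full series.

\step1{Two series.}
Among centered fields, the orthogonal complement of $\mathcal E_n$ is $i\mathcal E_n$. The reflections about $\mathcal E_1$ and $\mathcal E_2$ are therefore $\sR_1u=\overline{\sB u}$ and $\sR_2u=-\overline{\sB^2u}$. The operators $\sK_n=\chi\sR_n\chi$ are antilinear, self-adjoint contractions. We claim that
\begin{equation}\label{e.series}
\frac{1-c_n}{1+c_n}=\sum_{m\ge0}\beta^{2m+1}\|\sK_n^m\chi\|^2.
\end{equation}
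For $e_0\in\{1,i\}$, let $e$ minimize $\E[\mu|e|^2]$ on $e_0+\mathcal E_n$. Then $\mu e\perp\mathcal E_n$, and $\E[\mu e]=c_ne_0$ by isotropy. The field $v=(1+\mu)e$ satisfies $\beta\chi v=(1-\mu)e$, and hence $\beta\sR_n(\chi v)=v-\E[v]$. So $\chi v=(1+c_n)(1-\beta\sK_n)^{-1}(\chi e_0)$. Taking the mean gives
\[
\frac{1-c_n}{1+c_n}=\beta\big\langle\chi e_0,(1-\beta\sK_n)^{-1}(\chi e_0)\big\rangle.
\]
When we average over the two values of $e_0$, the odd powers of $\sK_n$ cancel by antilinearity. This proves \eqref{e.series}.

\step2{Proof of $\|\sK_1^{m+1}\chi\|\le\frac49\|\sK_1^m\chi\|$.}
In the plane, the Beurling transform of $\bar z^l1_{B_r}$ vanishes in $B_r$ and equals $-r^{2l+2}z^{-l-2}$ outside. Let $u$ be a stationary field that is supported on the discs and antiholomorphic in each of them. Put $r=\frac32$. In coordinates centered at each disc, replace $u=\sum_lu_l\bar z^l$ on $B_1$ by
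\[
u^\sharp=\sum_lu_lr^{-2l-2}\bar z^l\qquad\text{on }B_r.
\]
The enlarged discs are disjoint, and $\|u^\sharp\|\le r^{-1}\|u\|$. On each of them $u-u^\sharp=\db g$, where $g\in H^1_0(B_r)$ and $\partial g=0$ in $B_1$. Thus $\chi\sB u=\chi\sB u^\sharp$. As $\sB u^\sharp$ is holomorphic in the enlarged discs,
\[
\|\sK_1u\|=\|\chi\sB u^\sharp\|\le r^{-1}\|\sB u^\sharp\|\le r^{-2}\|u\|.
\]
The field $\sK_1u$ is again antiholomorphic in each disc, so this applies to all $u=\sK_1^m\chi$. With \eqref{e.series} we get, for $0<|\beta|<1$,
\begin{equation}\label{e.gap}
\beta^{-3}\Big(\frac{1-\mu_*}{1+\mu_*}-\frac{1-\sigma_*}{1+\sigma_*}\Big)\ge\|\sK_2\chi\|^2-\frac{81}{65}\|\sK_1\chi\|^2.
\end{equation}

\step3{The third-order terms.}
In the plane, the functions $s_n=\sB^n1_{B_1}$ vanish in $B_1$. Outside $B_1$ they are $s_1=-z^{-2}$ and $s_2=2\bar zz^{-3}-3z^{-4}$. In particular,
\[
|s_2|=(2-3|z|^{-2})|s_1|\ge\tfrac54|s_1|\qquad\text{for }|z|\ge2.
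\]
Let $\chi_0$ be the indicator function of all the discs before deletion, and let $b_j\in\{0,1\}$ record whether $z_j$ is retained. Then
\[
\sB^n\chi=\theta\sB^n\chi_0+\sum_j(b_j-\theta)s_n(\cdot-z_j).
\]
Indeed, the series converges in $L^2$, and both sides are centered stationary solutions of $\db^nu=\partial^n\chi$. Since the $b_j$ are independent and $s_n$ vanishes in $B_1$,
\begin{equation}\label{e.third}
\|\sK_n\chi\|^2=\theta^3\|\chi_0\sB^n\chi_0\|^2+\theta^2(1-\theta)I_n,\qquad I_n:=\E\Big[\chi_0(0)\sum_j|s_n(z_j)|^2\Big].
\end{equation}
If the origin lies in a disc, all other centers satisfy $|z_j|\ge2$. Hence $I_2\ge\frac{25}{16}I_1>0$.

\step4{Conclusion.}
Since $\frac{25}{16}>\frac{81}{65}$, \eqref{e.third} shows that the right-hand side of \eqref{e.gap} is positive for all $\theta$ below some $\theta_0>0$. For such $\theta$ we have $\mu_*<\sigma_*$ if $0<\mu_1<1$, and $\mu_*>\sigma_*$ if $\mu_1>1$. Proposition~\ref{p.limits} gives (i) for $\mu_1>0$.

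The bound \eqref{e.gap} is uniform in $\beta$. As $\mu_1\downarrow0$, the coefficients $\mu_*$ and $\sigma_*$ thus decrease to limits $\mu_*^0<\sigma_*^0$. Decreasing limits commute with the infima and the expectation in \eqref{e.W}, so $W_*$ decreases to the energy $W_*^0$ of the liquid suspension. By \eqref{e.lower}, the ratio $2W_*^0(F)/(|F|^2-2)$ has lower limit at least $\sigma_*^0$ at large strain. By monotonicity and Proposition~\ref{p.limits}, it has upper limit at most $\mu_*^0$ at small strain. It is therefore not constant, which completes (i).

Finally, by \eqref{e.third}, $\theta^{-2}(\|\sK_2\chi\|^2-\|\sK_1\chi\|^2)$ is an affine function of $\theta$ that is positive at $\theta=0$. It vanishes for at most one $\theta$. For every other $\theta$, the difference of the two series \eqref{e.series} is a non-zero analytic function of $\beta\in(-1,1)$. Its zeros have no accumulation point in this interval, and (ii) follows from Proposition~\ref{p.limits}.\qed

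\end{document}
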